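\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_q}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Diophantine definition of a global function field in its perfect closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
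\subjclass[2020]{11U05 (Primary); 11R58, 11G30 (Secondary)}
\keywords{Diophantine sets, perfect closure, DPRM theorem, descent, cyclic algebras}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$, and let $L$ be its perfect closure. In 2005, Eisentr\"ager showed for odd $p$ that the valuation rings of $L$ are Diophantine, as a step towards Hilbert's tenth problem over $L$.

We determine all the Diophantine sets of $L$, in every characteristic. We first show that $K$ is Diophantine in $L$, so that a perfect field can detect inseparability by an existential formula. The proof rests on descent on a family of cyclic covers of the line with many explicit points. We then deduce the Davis--Putnam--Robinson--Matiyasevich theorem for $L$: a subset of $L^n$ is Diophantine if and only if it is recursively enumerable. The same holds for the ring $\bF_q[t^{1/p^\infty}]$.
\end{abstract}

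\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Diophantine sets over the perfect closure}

Let $K$ be the function field of a curve over a finite field of characteristic $p$, and let
\[
L=K^{\perf}=\bigcup_{n\geqslant 0}K^{1/p^n}
\]
be its perfect closure. For a domain $R$, a subset of $R^n$ is \emph{Diophantine} in $R$ if it is a coordinate projection of the set of solutions in $R$ of finitely many polynomial equations with coefficients in $R$.

The field $L$ is computable. It is generated by finitely many elements under the field operations and $p$-th roots, so any two computable presentations of $L$ are computably equivalent. We may therefore speak of \emph{listable} (i.e., recursively enumerable) subsets of $L^n$. Every Diophantine set is listable. Over $\bZ$ the converse is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, and a structure for which the converse holds is said to have the \emph{DPRM property} (see \cite{Pas}).

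\begin{question}[{\bf The DPRM problem for the perfect closure}]\label{q:main}
\hfill
\begin{itemize}
\item[(i)] Is $K$ Diophantine in $L$?
\item[(ii)] Is every listable subset of $L^n$ Diophantine in $L$?
\end{itemize}
\end{question}

\begin{rem}
Frobenius is an automorphism of $L$ that does not preserve $K$, so a definition as in (i) needs a transcendental coefficient. The local analogue of (i) has a negative answer. Indeed, a perfect ample field has no proper infinite Diophantine subfield \cite{Feh}, and so $\bF_q((t))$ is not Diophantine in its perfect closure.
\end{rem}

Hilbert's tenth problem over $K$ is undecidable by work of Pheidas \cite{Phe91}, Videla, Shlapentokh and Eisentr\"ager (see \cite{Shl}), and the DPRM property of the ring $\bF_q[t]$ is due to Demeyer \cite{Dem}. The study of Diophantine sets over $L$ was taken up by Eisentr\"ager \cite{Eis}, who proved for $p>2$ that integrality at a given place is a Diophantine condition.

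There has been rapid progress on global fields in recent months. Following OpenAI's negative solution of Hilbert's tenth problem over $\bQ$ \cite{OAI}, it was shown that $\bZ$ is Diophantine in $\bQ$ (see \cite{BB1,KPV}) and in every number field \cite{BB2}. Diophantine definability over global function fields is the subject of the preprints \cite{PV} and \cite{Fpt}. However, a definition over $K$ gives no definition over $L$ until Question~\ref{q:main}(i) is answered, because its quantifiers would range over the wrong field. Moreover, several of the usual tools disappear over $L$. There are no nonzero derivations, the value groups are $p$-divisible, and there are infinitely many elements of bounded height.

In this paper we answer both parts of Question~\ref{q:main} affirmatively, for every $K$ and every $p$.

\subsection{Statement of the main results}

Our first result is the following.

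\begin{ThmA}
Every global function field is Diophantine in its perfect closure.
\end{ThmA}

From this we obtain a complete description of the Diophantine sets of $L$.

\begin{ThmB}
Let $L$ be the perfect closure of a global function field. A subset of $L^n$ is Diophantine in $L$ if and only if it is listable.
\end{ThmB}

We know of no earlier example of an infinite perfect field of positive characteristic with the DPRM property. Theorem~B applies, for instance, to the complement $L\smallsetminus K$, to the rings of $S$-integers of $K$ for finite $S$ and their perfect closures, and to the graph of any derivation of $K$. It also implies the DPRM property for the perfect closures of those rings (Corollary~\ref{cor:rings}). In particular, $\bF_q[t]$ is Diophantine in $\bF_q[t^{1/p^\infty}]$.

Our arguments use the finiteness of the constant field in an essential way. They leave open the corresponding questions for $\overline{\bF}_p(t)$ and for fields of higher transcendence degree.

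\subsection{Outline of the proofs}

Suppose for simplicity that $K=\bF_q(t)$. Write a non-constant $f\in L$ as $z^{p^\nu}$, with $z\in K\smallsetminus K^p$ and $\nu\in\bZ$, so that $f\in K$ exactly when $\nu\geqslant 0$. Let $Q$ be a power of $q$. At a point of $\bF_Q$ where $z$ is regular and unramified, $f^Q-f$ vanishes to order exactly $p^\nu$. A cyclic algebra lets us compare this order with that of $t^Q-t$ at almost all points of $\bF_Q$ at once. This detects the sign of $\nu$, \emph{provided} that $Q$ is large compared with $\deg z$.

The main problem is thus to certify an upper bound on $\deg z$ by a Diophantine condition. For this we use, for a suitable prime $\ell$, the curves
\[
Y^\ell=(X-t)(X-t^p)\bigl((X-t^Q)(X-t^{pQ})\bigr)^{\ell-1}.
\]
They have fixed genus, and they have a point above every $X\in\bF_Q$. Descent by the function $(X-t)/(X-t^p)$ gives classes in $L^\times/L^{\times\ell}$ that are unramified outside $O(Q)$ points. On the other hand, as $Q$ varies, the explicit points account for the class of every element of $\bF_p(t)^\times$. Asking that $f$ and $f-1$ both be descent classes therefore bounds $\deg z$ by Riemann--Hurwitz, and each $f\in\bF_p(t)$ other than $0,1$ meets this requirement for some $Q$. This proves Theorem~A in \S\ref{sec:A}. In \S\ref{sec:poly} we use the same bound to define $\bF_q[t]$, and in \S\ref{sec:B} we deduce Theorem~B from Demeyer's theorem.

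Several ingredients are adapted from earlier work. The explicit points are modelled on those of Ulmer \cite{Ulm} and Concei\c{c}\~ao--Hall--Ulmer \cite{CHU} on the Legendre curve, and the descent map is of the kind studied by Poonen--Schaefer \cite{PS}. The degree estimate is Mason's argument \cite{Mas}. Primes of odd valuation were used for definability by Cornelissen--Zahidi \cite{CZ}, and a height bound in terms of such primes is central to \cite{OAI}. The definition of Frobenius powers follows Pheidas \cite{Phe91} and Shlapentokh \cite{Shl}, and the use of division algebras follows \cite{Eis,Poo,Koe,Daa}. No result of the recent preprints cited above is used in the proofs.

\section{Frobenius powers and valuations}\label{sec:prelim}

Diophantine sets in a field are closed under finite unions, finite intersections and projections, and the condition $x\neq 0$ is Diophantine. If $L'/L$ is a finite extension and $X\subset L'^n$ is Diophantine in $L'$, then $X\cap L^n$ is Diophantine in $L$, as one sees by expanding the unknowns in a basis. If a subfield $L_0$ is Diophantine in $L$, then so is every set that is Diophantine in $L_0$.

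Let $\bF_q$ be the full constant field of $K$, let $C/\bF_q$ be the corresponding smooth projective curve, and let $g$ be its genus. Fix $t\in K\smallsetminus K^p$, and put
\[
k=\bF_q(t),\qquad m=[K:k].
\]
The extension $K/k$ is separable. Fix a prime $\ell>\max\{p,m,5\}$. From now on we assume that
\begin{equation}\label{eq:const}
\ell\mid q-1\quad\textrm{and}\quad q\geqslant 8g+12.\tag{const}
\end{equation}
This can be arranged by passing to a finite constant field extension $K'$ of $K$, which changes neither $g$ nor $m$. There is no loss in doing so: $K'^{\perf}/L$ is finite and $K'\cap L=K$, so Theorems~A and~B for $K'$ imply those for $K$. Note that $\ell\geqslant 7$, $\ell\nmid p-1$ and $q\geqslant p^2$. We fix $\gamma\in\bF_q^\times$ that is not an $\ell$-th power.

We normalize each place $v$ of $K$ by $v(K^\times)=\bZ$. It extends uniquely to $L$, with value group $\bZ[1/p]$ and the same residue field $\bF_v$. We write $\ell\mid v(x)$ to mean $v(x)\in\ell\bZ[1/p]$.

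Every $f\in L\smallsetminus\bF_q$ can be written uniquely as
\begin{equation}\label{eq:root}
f=z^{p^\nu},\qquad z\in K\smallsetminus K^p,\quad\nu\in\bZ.
\end{equation}
We put $\delta(f)=\deg z=[K:\bF_q(z)]$, and $\delta(f)=0$ for $f\in\bF_q$. The map $z:C\rightarrow\mathbf{P}^1$ is separable, so its ramification indices satisfy the Riemann--Hurwitz inequality
\begin{equation}\label{eq:RH}
\sum_{P\in C(\Fbar)}(e_P-1)\leqslant 2g-2+2\deg z.
\end{equation}

\subsection{Frobenius powers}

Put $\wp(u)=u^q-u$. For $x,y\in L$, write $x\sim y$ if $y=x^{q^n}$ for some $n\in\bZ$.

\begin{lem}\label{lem:sim}
For $x,y\in L\smallsetminus\bF_q$, we have $x\sim y$ if and only if
\begin{equation}\label{eq:AS}
\frac{1}{x-c}-\frac{1}{y-c}\in\wp(L)\quad\textrm{for all $c\in\bF_q$.}
\end{equation}
In particular, the relation $\sim$ is Diophantine in $L$.
\end{lem}

\begin{proof}
We have $u^{q^n}\equiv u\pmod{\wp(L)}$ for all $u\in L$ and $n\in\bZ$. This shows that \eqref{eq:AS} is necessary. It also shows that, for the converse, we may assume
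\[
x=z^{p^i},\quad y=w^{p^j},\qquad z,w\in K\smallsetminus K^p,\quad 1\leqslant p^i,p^j<q.
\]
We show that then $x=y$. By symmetry, assume $d:=\deg z\geqslant\deg w$. Since $\wp$ is a separable polynomial, the differences in \eqref{eq:AS} lie in $\wp(K)$, so all their poles have order divisible by $q$.

Let $Z$ be the set of $P\in C(\Fbar)$ at which $z$ is unramified and takes a value in $\bF_q$. Since $e\leqslant 2(e-1)$ for $e\geqslant 2$, inequality \eqref{eq:RH} gives $\#Z\geqslant(q-4)d-4g$. Let $P\in Z$ and $c=x(P)$. Then $1/(x-c)$ has a pole of order $p^i<q$ at $P$, so $1/(y-c)$ must have a pole there as well. Hence $x-y$ vanishes on $Z$.

If $x\neq y$, then $x-y$ is the $p^{\min(i,j)}$-th power of a nonzero function of degree at most $(q/2+1)d$. Thus $(q/2-5)d\leqslant 4g$, contrary to \eqref{eq:const}.

The last assertion follows, since for $x\in\bF_q$ we have $x\sim y$ only when $y=x$.
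\end{proof}

\begin{lem}\label{lem:frob}
The set $\{(t^Q,x,x^Q)\colon Q\in q^{\bZ},\ x\in L\}$ is Diophantine in $L$.
\end{lem}

\begin{proof}
We claim that $(T,x,y)$ lies in this set if and only if
\[
t\sim T,\qquad x\sim y,\qquad tx\sim Ty,\qquad (t+1)x\sim(T+1)y.
\]
Necessity is clear, and so is sufficiency when $x\in\bF_q$. Otherwise write $T=t^Q$, $y=x^{Q'}$ and $Ty=(tx)^{Q''}$. Taking divisors with rational coefficients, we get
\[
(Q-Q'')\Div(t)=(Q''-Q')\Div(x).
\]
If $Q\neq Q'$, it follows that the nonzero divisors $\Div(x)$ and $\Div(t)$ are proportional. In the same way, $\Div(x)$ and $\Div(t+1)$ are proportional. This is impossible, because $t$ and $t+1$ have no common zero.
\end{proof}

\subsection{Cyclic algebras}

Fix a primitive $\ell$-th root of unity in $\bF_q$. For $b,c\in L^\times$, let $(b,c)$ be the associated cyclic algebra of degree $\ell$. It is defined over the global field $K'=K^{1/p^n}$ for large $n$, and we let $\Ram(b,c)$ be the finite set of places $v$ such that it does not split over $K'_v$. As $\ell\neq p$, this set is independent of $n$. For the same reason, it makes sense to ask whether an element of $L^\times$ is a local $\ell$-th power at $v$.

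We use the following consequences of the description of the Brauer groups of local and global fields (see \cite[Ch.~IX--XIII]{Wei}).
\begin{itemize}
\item[(C1)] If $v(b)=0$, then $v\in\Ram(b,c)$ if and only if $\ell\nmid v(c)$ and the residue of $b$ is not an $\ell$-th power in $\bF_v$. For any $b$, if $c$ is a local $\ell$-th power at $v$, then $v\notin\Ram(b,c)$.
\item[(C2)] The set $\Ram(b,c)$ never consists of a single place.
\item[(C3)] If $v_1\neq v_2$ and $b\in K^\times$ is a local $\ell$-th power at neither of them, then $\Ram(b,c)=\{v_1,v_2\}$ for some $c\in K^\times$.
\item[(C4)] For $y\in L^\times$, the algebra $(b,c)$ splits over $L[Z]/(Z^\ell-y)$ if and only if $y$ is not a local $\ell$-th power at any $v\in\Ram(b,c)$.
\end{itemize}
Set
\[
J(b,c)=\{u\in L\colon v(u)>0\textrm{ for all }v\in\Ram(b,c)\}.
\]

\begin{prop}\label{prop:J}
The condition $u\in J(b,c)$ on $(b,c,u)\in L^\times\times L^\times\times L$ is Diophantine in $L$.
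\end{prop}

\begin{proof}
Put $M=L[Z]/(Z^\ell-y)$. The algebra $(b,c)$ splits over $M$ if and only if $c$ is a norm from $M[W]/(W^\ell-b)$ to $M$, and this is a Diophantine condition on $(b,c,y)$. Let $N(b,c)$ be the set of $w\in L\smallsetminus\{0,-1\}$ for which it holds with $y=1+1/w$, and put $I(b,c)=N(b,c)+N(b,c)$. We claim that
\begin{equation}\label{eq:I}
J(b,c)\subset I(b,c)\subset\{u\in L\colon v(u)\geqslant 0\textrm{ for all }v\in\Ram(b,c)\}.
\end{equation}
All three sets equal $L$ if $\Ram(b,c)$ is empty, so assume it is not.

If $v(w)<0$, then $1+1/w$ is a local $\ell$-th power at $v$. By (C4), this gives the second inclusion. For the first, let $u\in J(b,c)$. Choose $\pi\in K$ with $v(\pi)=1$ for all $v\in\Ram(b,c)$, and choose $n$ with $p^{-n}<v(u)$ for all these $v$. Both $w=\pi^{1/p^n}$ and $w=u-\pi^{1/p^n}$ then satisfy $v(1+1/w)=-p^{-n}$ at these places. This is not divisible by $\ell$, so both lie in $N(b,c)$ by (C4). This proves \eqref{eq:I}.

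It remains to observe that $u\in J(b,c)$ if and only if there is $u'\sim u$ with
\[
u'b,\ u'b^{-1},\ u'c,\ u'c^{-1}\in I(b,c).
\]
Indeed, if $u\in J(b,c)$, we can take $u'=u^{q^n}$ with $n$ large. Conversely, these four conditions give $v(u')\geqslant\max\{|v(b)|,|v(c)|\}$ for $v\in\Ram(b,c)$, and the right-hand side is positive by (C1).
\end{proof}

The next statement is due to Eisentr\"ager \cite{Eis} for $p>2$.

\begin{cor}\label{cor:val}
For each place $v$, the conditions $v(x)>0$ and $v(x)\geqslant 0$ are Diophantine in $L$.
\end{cor}

\begin{proof}
Take two further places $v_1\neq v_2$. By weak approximation and (C3), there are $b_i,c_i$ with $\Ram(b_i,c_i)=\{v,v_i\}$. By weak approximation again, $v(x)>0$ if and only if $x\in J(b_1,c_1)+J(b_2,c_2)$. Finally, $v(x)\geqslant 0$ if and only if $v(x^{\#\bF_v}-x)>0$.
\end{proof}

From now on, a \emph{$q$-power} is a number $Q=q^n$ with $n\geqslant 1$, and in Diophantine conditions we represent it by the element $t^Q$. By Lemma~\ref{lem:frob}, and Corollary~\ref{cor:val} applied at a pole of $t$, such conditions may contain:
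\begin{itemize}
\item existential quantifiers over $q$-powers;
\item terms $x^Q$, with both $x$ and $Q$ variable;
\item relations $Q=Q'Q''$, and inequalities $Q\geqslant cQ'$ with $c$ a fixed positive integer.
\end{itemize}

\section{Proof of Theorem~A}\label{sec:A}

The notation and hypotheses are those of Section~\ref{sec:prelim}. Since $K$ is a finite-dimensional $k$-subspace of $L$, Theorem~A follows from the next result.

\begin{thm}\label{thm:k}
The field $k=\bF_q(t)$ is Diophantine in $L$.
\end{thm}

Most of this section is spent on a Diophantine upper bound for $\delta$. For a $q$-power $Q$, put
\[
\varphi_Q(X)=(X-t)(X-t^p)\bigl((X-t^Q)(X-t^{pQ})\bigr)^{\ell-1}\in k[X].
\]
This polynomial is monic of degree $2\ell$. Its four roots are distinct, because $Q\geqslant p^2$. Let $S_Q\subset C(\Fbar)$ be the set of points at which $t$ has a pole or two of these roots take the same value. Each of the six differences of roots is a nonzero polynomial in $t$ of degree at most $pQ$, so
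\begin{equation}\label{eq:S}
\#S_Q\leqslant m(6pQ+1)\leqslant 7mpQ.
\end{equation}

\begin{defn}
Let $\Theta_Q$ be the set of $f\in L^\times$ for which there is a monic polynomial $U\in L[X]$ of degree at most $2\ell-2$, prime to $\varphi_Q$, such that
\[
\textrm{$\varphi_Q$ is an $\ell$-th power in $L[X]/(U)$}\qquad\textrm{and}\qquad f\in\frac{U(t)}{U(t^p)}\cdot L^{\times\ell}.
\]
\end{defn}

The degrees in $X$ are bounded independently of $Q$, so $f\in\Theta_Q$ is a Diophantine condition on $(Q,f)$. The next two lemmas bound $\Theta_Q$ from above and from below.

\begin{lem}\label{lem:upper}
If $f\in\Theta_Q$, then $\ell\mid v(f)$ for every place $v$ outside $S_Q$.
\end{lem}

\begin{proof}
Choose $K'=K^{1/p^n}$ over which all the data in the definition of $\Theta_Q$ are defined. Factoring $U$ over $K'$, we see that $U(t)/U(t^p)$ is a product of norms
\[
\mathrm{N}_{K'(\xi)/K'}(\eta),\qquad\eta=\frac{\xi-t}{\xi-t^p},
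\]
where $\varphi_Q(\xi)$ is a nonzero $\ell$-th power in $K'(\xi)$. It suffices to show that $\ell\mid w(\eta)$ for each normalized valuation $w$ of $K'(\xi)$ above $v$.

The four roots of $\varphi_Q$ are integral at $w$ and have distinct residues. If $w(\xi)<0$, then $w(\eta)=0$. Otherwise, at most one of
\[
w(\xi-t),\quad w(\xi-t^p),\quad w(\xi-t^Q),\quad w(\xi-t^{pQ})
\]
is nonzero. Since $\ell\mid w(\varphi_Q(\xi))$ and the multiplicities of the roots are prime to $\ell$, all four numbers are divisible by $\ell$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $f\in\bF_p(t)^\times$ be a rational function whose finite zeros and poles lie in $\bF_Q$. Then $f\in\Theta_Q$.
\end{lem}

\begin{proof}
Let $\mathcal{Y}$ be the smooth projective curve over $k$ given by $Y^\ell=\varphi_Q(X)$. It is a tame cyclic cover of the $X$-line, totally ramified above the four roots of $\varphi_Q$ and unramified elsewhere. Hence it is geometrically connected of genus $\ell-1$. The function
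\[
\theta=\frac{X-t}{X-t^p}
\]
has divisor $\ell(P-P')$, where $P$ and $P'$ are the points above $t$ and $t^p$. For a divisor $D=\sum n_RR$ on $\mathcal{Y}$ that avoids the ramification points, put
\[
\theta(D)=\prod_R\mathrm{N}_{k(R)/k}(\theta(R))^{n_R}\in k^\times.
\]
If such a $D$ equals $\Div(\psi)$, then $\theta(D)=(\psi(P)/\psi(P'))^\ell$ by Weil reciprocity. So the class of $\theta(D)$ in $k^\times/k^{\times\ell}$ depends only on the linear equivalence class of $D$.

We first find a divisor $D$ with $\theta(D)\in f\cdot k^{\times\ell}$. Since $Q\equiv 1\pmod{\ell}$, we can write $1+(\ell-1)Q=\ell e$ with $e\in\bZ$. For $\alpha\in\bF_Q$ we have $\alpha-t^Q=(\alpha-t)^Q$ and $\alpha-t^{pQ}=(\alpha-t^p)^Q$, and therefore
\[
P_\alpha=\bigl(\alpha,\ (\alpha-t)^e(\alpha-t^p)^e\bigr)\in\mathcal{Y}(\bF_Q(t)).
\]
Let $G\in\bF_p[X]$ be monic and irreducible, with roots in $\bF_Q$. The divisor $D_G=\sum_{G(\alpha)=0}P_\alpha$ is stable under $\mathrm{Gal}(\bF_Q/\bF_q)$, hence is defined over $k$, and
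\begin{equation}\label{eq:DG}
\theta(D_G)=\frac{G(t)}{G(t^p)}=G(t)^{1-p}.
\end{equation}
As $\ell\nmid p-1$, the exponent $1-p$ is invertible modulo $\ell$, and every element of $\bF_p^\times$ is an $\ell$-th power. By \eqref{eq:DG}, some integral combination $D$ of the divisors $D_G$ has the required property.

Next we reduce $D$. Since $\varphi_Q$ is monic of degree $2\ell$, there is a point $O\in\mathcal{Y}(k)$ above $X=\infty$, and $\theta(O)=1$. Adding a multiple of $O$, we may assume that $\deg D=2\ell-2$. This is twice the genus, so $|D|$ has no base points. As $k$ is infinite, we may replace $D$ by a linearly equivalent effective divisor over $k$ that avoids the ramification points and the points above $\infty$.

Let $R$ be a closed point in the support of $D$, and let $U_R$ be the minimal polynomial of $\xi=X(R)$ over $k$. The field $k(R)$ is generated over $k(\xi)$ by an $\ell$-th root of $\varphi_Q(\xi)$. Since $k$ contains the $\ell$-th roots of unity, $[k(R):k(\xi)]$ is $1$ or $\ell$. If it is $\ell$, then $\mathrm{N}_{k(R)/k}(\theta(R))$ is an $\ell$-th power. If it is $1$, then this norm equals $U_R(t)/U_R(t^p)$, and $\varphi_Q$ is a nonzero $\ell$-th power modulo $U_R$.

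Let $U=\prod U_R^{n_R}$, the product being over the points with $k(R)=k(\xi)$. Then $\deg U\leqslant 2\ell-2$ and $U(t)/U(t^p)\in f\cdot k^{\times\ell}$. By Hensel's lemma and the Chinese remainder theorem, $\varphi_Q$ is an $\ell$-th power modulo $U$. Thus $f\in\Theta_Q$.
\end{proof}

Let $\mathrm{B}(Q,f)$ be the Diophantine condition that either $f\in\{0,1\}$, or both $f$ and $f-1$ lie in $\Theta_Q$. Put $c_0=14mp+4g$.

\begin{prop}\label{prop:bound}
\hfill
\begin{itemize}
\item[(i)] If $f\in L$ satisfies $\mathrm{B}(Q,f)$, then $\delta(f)\leqslant c_0Q$.
\item[(ii)] If $f\in\bF_p(t)$, then $\mathrm{B}(q^n,f)$ holds for all sufficiently divisible $n$.
\end{itemize}
\end{prop}

\begin{proof}
Part (ii) follows from Lemma~\ref{lem:lower}. For (i), we may assume that $f$ is non-constant. Write $f=z^{p^\nu}$ as in \eqref{eq:root}, so that $f-1=(z-1)^{p^\nu}$. Put $d=\deg z$, and let $s$ be the number of points of $C(\Fbar)$ at which $z$ takes one of the values $0,1,\infty$. By Lemma~\ref{lem:upper}, each of these points outside $S_Q$ has ramification index divisible by $\ell\geqslant 7$. Hence $s\leqslant\#S_Q+3d/7$. On the other hand, \eqref{eq:RH} gives $3d-s\leqslant 2g-2+2d$. Together with \eqref{eq:S}, these inequalities yield $d\leqslant 2(\#S_Q+2g)\leqslant c_0Q$.
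\end{proof}

For a $q$-power $Q$, consider the squarefree polynomial
\[
A_Q=\frac{t^Q-t}{t^q-t}=\prod_{\alpha\in\bF_Q\smallsetminus\bF_q}(t-\alpha).
\]

\begin{lem}\label{lem:ram}
If $Q=q^n$ with $\ell\nmid n$, then $\Ram(\gamma,A_Q)$ is the set of zeros of $A_Q$ on $C$.
\end{lem}

\begin{proof}
We apply (C1). A zero $v$ of $A_Q$ lies above a place of $k$ of degree dividing $n$, with ramification index and residue degree at most $m<\ell$. Thus $\ell\nmid v(A_Q)$ and $\ell\nmid[\bF_v:\bF_q]$. The latter implies that $\gamma$ is not an $\ell$-th power in $\bF_v$. At any other place, $v(A_Q)$ is a multiple of $Q-q$, and hence of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Fix an integer $c_1$ so large that
\begin{equation}\label{eq:large}
2(Q-q-2md)>Q+1+2g\sqrt{Q}\qquad\textrm{whenever $Q\geqslant c_1$ and $d\leqslant c_0Q/c_1$.}
\end{equation}
Let $\mathcal{A}$ be the set of $f\in L$ for which there are $q$-powers $Q_0,Q_1,Q$ such that:
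\begin{itemize}
\item[(a)] $\mathrm{B}(Q_0,f)$ holds;
\item[(b)] $Q=qQ_1^\ell$ and $Q\geqslant c_1Q_0$;
\item[(c)] $(f^Q-f)^2/A_Q\in J(\gamma,A_Q)$.
\end{itemize}
This set is Diophantine by the results of Section~\ref{sec:prelim}. Given (b), Lemma~\ref{lem:ram} shows that (c) is equivalent to
\begin{equation}\label{eq:test}
2v(f^Q-f)>v(A_Q)\quad\textrm{for every zero $v$ of $A_Q$.}
\end{equation}
We will show that $\bF_p(t)\subset\mathcal{A}\subset k$. This suffices, since then $k=\sum_i\varepsilon_i\mathcal{A}$ for any basis $(\varepsilon_i)$ of $\bF_q$ over $\bF_p$.

Let $f\in\bF_p(t)$. By Proposition~\ref{prop:bound}(ii), there is $Q_0$ satisfying (a). Take $Q_1=q^j$, with $j$ a large multiple of the degrees over $\bF_q$ of all the finite poles of $f$, so that (b) holds for $Q=q^{1+\ell j}$. Those degrees are prime to $1+\ell j$, so $f$ has no pole in $\bF_Q\smallsetminus\bF_q$. Hence the rational function $f^Q-f$ vanishes on $\bF_Q\smallsetminus\bF_q$. It follows that $v(f^Q-f)\geqslant v(A_Q)>0$ at every zero $v$ of $A_Q$, and so $f\in\mathcal{A}$.

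Conversely, let $f\in\mathcal{A}$ be non-constant. Write $f=z^{p^\nu}$ as in \eqref{eq:root}, and put $d=\deg z$. By (a), (b) and Proposition~\ref{prop:bound}(i), the inequality in \eqref{eq:large} holds. Since $f^Q-f=(z^Q-z)^{p^\nu}$, condition \eqref{eq:test} implies that
\begin{equation}\label{eq:values}
z(P)\in\bF_Q\quad\textrm{for all $P\in C(\Fbar)$ with $t(P)\in\bF_Q\smallsetminus\bF_q$.}
\end{equation}

We first show that $z\in k$. Put $r=[k(z):k]\leqslant m$, and let $C_1$ be the smooth projective curve with function field $k(z)$. It is geometrically connected of genus at most $g$. Let $F\in\bF_q[T,Z]$ be irreducible with $F(t,z)=0$. Then $F$ is separable of degree $r$ in $Z$, and has degree at most $d$ in $T$. The product of its leading coefficient and its discriminant with respect to $Z$ is therefore a nonzero polynomial in $T$ of degree at most $2md$.

Let $\tau\in\bF_Q\smallsetminus\bF_q$ not be a root of that product. Then $F(\tau,Z)$ has $r$ simple roots $\xi$. Each pair $(\tau,\xi)$ is a smooth point of the plane curve $F=0$, so it is a point of $C_1$ and lifts to $C$. By \eqref{eq:values}, it is $\bF_Q$-rational. The Weil bound now gives
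\[
r(Q-q-2md)\leqslant\#C_1(\bF_Q)\leqslant Q+1+2g\sqrt{Q},
\]
and \eqref{eq:large} forces $r=1$.

Thus $z$ is a separable rational function of $t$, of degree at most $d$. It is ramified at no more than $2d-2$ points of the $t$-line, while $Q-q>2d$ by \eqref{eq:large}. Choose $\alpha\in\bF_Q\smallsetminus\bF_q$ at which $z$ is unramified. By \eqref{eq:values}, the function $z^Q-z$ has a simple zero at $\alpha$, as does $A_Q$. For a place $v$ of $K$ above $\alpha$, we get
\[
v(f^Q-f)=p^\nu v(A_Q).
\]
Now \eqref{eq:test} gives $2p^\nu>1$. Hence $\nu\geqslant 0$ and $f\in k$.
\end{proof}

\section{The polynomial ring $\bF_q[t]$}\label{sec:poly}

In this section we prove the following.

\begin{thm}\label{thm:poly}
The ring $\bF_q[t]$ is Diophantine in $L$.
\end{thm}

After Theorem~\ref{thm:k}, this would follow from any Diophantine definition of $\bF_q[t]$ in $\bF_q(t)$ (\emph{cf.} \cite{PV,Fpt}). We give a direct argument, since the tools are already in place.

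An element $x\in L$ lies in $k^{\perf}$ if and only if $x^Q\in k$ for some $q$-power $Q$. So $k^{\perf}$ is Diophantine in $L$, and for the rest of this section we may assume that $K=k$. The hypotheses on $\ell$ and $q$ remain valid. We write $v_0$ and $v_\infty$ for the zero and the pole of $t$. By Theorem~\ref{thm:k}, we may restrict any variable to $k$.

\subsection{Arithmetic of the exponents}

The following argument is due to Pheidas \cite{Phe87,Phe91}.

\begin{lem}\label{lem:arith}
For every listable set $\mathcal{R}\subset\bN^r$, the condition $(Q_1,\dots,Q_r)\in\mathcal{R}$ on $q$-powers is Diophantine in $L$.
\end{lem}

\begin{proof}
Represent $n\in\bN$ by any $x\in k^\times$ with $v_\infty(x)=-n$. In particular, $t^Q$ represents $Q$. Equality and order are Diophantine by Corollary~\ref{cor:val}. Addition corresponds to multiplication in $k$, and multiplication by a variable $q$-power $Q$ corresponds to $x\mapsto x^Q$. By the DPRM theorem over $\bN$ \cite{Mat}, it suffices to define squaring from these operations.

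We claim that $n'=n^2$ if and only if there are $q$-powers $Q,Q',Q''$ and $j,j'\in\bN$ with
\begin{gather*}
(Q-1)j=Q'-1,\qquad(Q-1)^2j'=(Q'-1)^2,\\
j\equiv n\ \textrm{ and }\ j'\equiv n'\pmod{Q-1},\\
n<Q'',\qquad Q''^2<Q,\qquad n'<Q-1.
\end{gather*}
After expansion, every product in these conditions has a $q$-power as a factor, so they are Diophantine. They imply that $j'=j^2$, so $n'$ and $n^2$ are congruent modulo $Q-1$. Both are less than $Q-1$, so they are equal. Conversely, if $n'=n^2$, take $Q''$ and then $Q$ large, and put $Q'=Q^{n+Q-1}$.
\end{proof}

\subsection{Common zeros and poles}

We will exclude the poles of $f$ by pulling them back to places that ramify in an explicit cyclic algebra. The pullback will be specified by a congruence, for which we need the next lemma.

\begin{lem}\label{lem:zero}
There is a condition $\mathrm{Z}(u_1,u_2)$ on $k^2$, Diophantine in $L$, with the following properties:
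\begin{itemize}
\item[(i)] if it holds, then $v(u_1)>0$ and $v(u_2)>0$ for some place $v\neq v_\infty$;
\item[(ii)] it holds if $v(u_1)>0$ and $v(u_2)>0$ for some place $v\neq v_0,v_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathrm{Z}(u_1,u_2)$ say that there are $b,c\in k^\times$ and a $q$-power $Q$ with
\[
v_\infty(b-\gamma)>0,\qquad\ell\nmid v_\infty(c),\qquad u_1t^{-Q},\ u_2t^{-Q}\in J(b,c).
\]
The middle condition is Diophantine, since it says that $v_\infty(ct^ix^\ell)=0$ for some $x\in k^\times$ and $0<i<\ell$.

If $\mathrm{Z}(u_1,u_2)$ holds, then $v_\infty\in\Ram(b,c)$ by (C1). By (C2), there is another place $v\in\Ram(b,c)$, and there $v(u_i)>Qv(t)\geqslant 0$. This proves (i).

For (ii), choose $b$ with $v_\infty(b-\gamma)>0$ that is not a local $\ell$-th power at $v$. By (C3), there is $c$ with $\Ram(b,c)=\{v,v_\infty\}$, and $\ell\nmid v_\infty(c)$ by (C1). Since $v(t)=0$, the last condition holds for large $Q$.
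\end{proof}

\begin{lem}\label{lem:beta}
Let $R$ be a $q$-power, and put $R'=R^{R-1}$. For every $\alpha\in\bF_R^\times$ there is $\beta\in\bF_{R'}^\times$ such that $\beta^{R-1}=\alpha$ and $\beta$ is not an $\ell$-th power in $\bF_q(\beta)$.
\end{lem}

\begin{proof}
Let $r\mid R-1$ be the order of $\alpha$. Generators lift to generators under a surjection of finite cyclic groups, so there is $\beta\in\Fbar^\times$ of order $r(R-1)$ with $\beta^{R-1}=\alpha$. We have
\[
\beta^{R^r-1}=\alpha^{1+R+\cdots+R^{r-1}}=\alpha^r=1,
\]
so $\beta\in\bF_{R^r}\subset\bF_{R'}$. Since $\ell$ is odd and divides $R-1$, the integers $R^r-1$ and $r(R-1)$ have the same positive $\ell$-adic valuation. Hence $\beta$ is not an $\ell$-th power even in $\bF_{R^r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For $f\in k$, let $\mathrm{B}^+(Q,f)$ be the conjunction of $\mathrm{B}(Q,f)$ and $\mathrm{B}(Q,f+t)$. At least one of $f$ and $f+t$ lies outside $k^p$. By Proposition~\ref{prop:bound}, the condition $\mathrm{B}^+(Q,f)$ therefore implies $\deg f\leqslant c_0Q+1$, and every $f\in\bF_p(t)$ satisfies it for some $Q$. Here $\deg$ is the degree as a map $\mathbf{P}^1\rightarrow\mathbf{P}^1$.

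Let $\mathcal{P}$ be the set of $f\in k$ with $v_0(f)\geqslant 0$ for which there are $y\in k$ and $q$-powers $Q_0,Q_1,R,R',R'',Q$ such that:
\begin{itemize}
\item[(a)] $\mathrm{B}^+(Q_0,f)$ and $\mathrm{B}^+(Q_1,y)$ hold;
\item[(b)] with $D_i=c_0Q_i+1$ and $D=D_1+D_0R$, we have
\[
R=q^{D_0!},\qquad R'=R^{R-1},\qquad R''=q^{D!},\qquad Q>R;
\]
\item[(c)] $\mathrm{Z}(u_1,u_2)$ holds for
\[
u_1=\frac{t^{Q-R+1}-1}{t^{R''}-t},\qquad u_2=f^Q-y;
\]
\item[(d)] $ay\in J(t,a)$, where $a=t^{R'-1}-1$.
\end{itemize}
Condition (b) is Diophantine by Lemma~\ref{lem:arith}, so $\mathcal{P}$ is Diophantine. As in the proof of Theorem~\ref{thm:k}, it suffices to show that $\bF_p[t]\subset\mathcal{P}\subset\bF_q[t]$. Note that $t^{Q-R+1}-1$ and $a$ are squarefree, because their degrees are prime to $p$.

Let $f\in\mathcal{P}$. By (a), we have $\deg f\leqslant D_0$ and $\deg y\leqslant D_1$. We claim that
\begin{equation}\label{eq:subst}
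y=f(t^{R-1}).
\end{equation}
By (c), the functions $u_1$ and $u_2$ have a common zero $\omega\in\Fbar$. The numerator of $u_1$ is squarefree, so $\omega^Q=\omega^{R-1}$ and $\omega\notin\bF_{R''}$. In particular, $\omega$ has more than $D$ conjugates over $\bF_q$. Hence $f$ and $y$ are regular at all these conjugates, and
\[
y(\omega)=f(\omega)^Q=f(\omega^Q)=f(\omega^{R-1}).
\]
The function $y-f(t^{R-1})\in k$ has degree at most $D$ and vanishes at every conjugate of $\omega$. This proves \eqref{eq:subst}.

Suppose now that $f$ has a pole at some $\alpha\in\Fbar^\times$. Then $\alpha$ has degree at most $D_0$ over $\bF_q$, so $\alpha\in\bF_R$. Let $\beta$ be as in Lemma~\ref{lem:beta}, and let $v$ be the corresponding place of $k$. Then $v(a)=1$, and $v\in\Ram(t,a)$ by (C1). By \eqref{eq:subst}, the function $y$ has a pole at $v$, so $v(ay)\leqslant 0$. This contradicts (d). As $f$ is also regular at $0$, we conclude that $f\in\bF_q[t]$.

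Conversely, let $f\in\bF_p[t]$. Choose $Q_0$ with $\mathrm{B}^+(Q_0,f)$, define $R$ and $R'$ by (b), and put $y=f(t^{R-1})\in\bF_p[t]$. Choose $Q_1$ with $\mathrm{B}^+(Q_1,y)$, define $R''$ by (b), and take $Q>R+R''$. A root of unity $\omega$ of order $Q-R+1$ does not lie in $\bF_{R''}$, and it satisfies $f(\omega)^Q=f(\omega^{R-1})=y(\omega)$. So (c) holds by Lemma~\ref{lem:zero}(ii).

Finally, $a$ is a local $\ell$-th power at $v_0$ because $\ell$ is odd, and at $v_\infty$ because $\ell\mid R'-1$. By (C1), every place in $\Ram(t,a)$ is therefore a zero of $a$. Since $y$ is a polynomial, (d) holds and $f\in\mathcal{P}$.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

We return to a general $K$ satisfying \eqref{eq:const}. The remaining input is the main result of \cite{Dem}.

\begin{thm}[Demeyer]\label{thm:demeyer}
For every finite field $\bF_q$ and every $n\geqslant 1$, each listable subset of $\bF_q[t]^n$ is Diophantine in the ring $\bF_q[t]$.
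\end{thm}

\begin{proof}[Proof of Theorem~B]
We must show that every listable $X\subset L^n$ is Diophantine. Fix a basis $\omega_1,\dots,\omega_m$ of $K$ over $k$. Let $\mathcal{E}\subset\bF_q[t]^{m+2}$ be the set of tuples $(a_0,\dots,a_m,t^Q)$ with $a_0\neq 0$ and $Q$ a $q$-power. Define
\[
\pi:\mathcal{E}\rightarrow L,\qquad\pi(a_0,\dots,a_m,t^Q)=\biggl(\frac{a_1\omega_1+\cdots+a_m\omega_m}{a_0}\biggr)^{1/Q}.
\]
The set $\mathcal{E}$ is decidable, and $\pi$ is computable and surjective. By Theorem~\ref{thm:poly} and Lemma~\ref{lem:frob}, the graph of $\pi$ is Diophantine in $L$.

The preimage of $X$ in $\mathcal{E}^n$ is listable. By Theorem~\ref{thm:demeyer} it is Diophantine in $\bF_q[t]$, and so by Theorem~\ref{thm:poly} it is Diophantine in $L$. Its image $X$ is then Diophantine in $L$ as well.
\end{proof}

\begin{cor}\label{cor:rings}
Let $S$ be a finite non-empty set of places of a global function field $K$, and let $\mathcal{O}$ be the perfect closure of the ring $\mathcal{O}_S$ of $S$-integers. Then every listable subset of $\mathcal{O}^n$ is Diophantine in $\mathcal{O}$.
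\end{cor}

\begin{proof}
Such a set is Diophantine in $L=\mathrm{Frac}(\mathcal{O})$ by Theorem~B. Writing each unknown as a fraction and clearing denominators, we are reduced to showing that $\mathcal{O}\smallsetminus\{0\}$ is Diophantine in $\mathcal{O}$. This follows by a standard argument (see \cite{Shl}).

By the Chinese remainder theorem, there is $\varpi\in\mathcal{O}_S$ such that neither $\varpi$ nor $1-\varpi$ is a unit. They remain non-units in the integral extension $\mathcal{O}$. We claim that $x\in\mathcal{O}$ is nonzero if and only if
\[
xy=(1+\varpi a)\bigl(1+(1-\varpi)b\bigr)\quad\textrm{for some $a,b,y\in\mathcal{O}$.}
\]
The right-hand side is never zero, which gives one implication. Conversely, a nonzero $x$ lies in a Dedekind domain $\mathcal{O}_S^{1/p^j}$. There it generates an ideal $\mathfrak{a}\mathfrak{b}$, with $\mathfrak{a}$ prime to $\varpi$ and $\mathfrak{b}$ prime to $1-\varpi$. It suffices to choose $a$ and $b$ with $1+\varpi a\in\mathfrak{a}$ and $1+(1-\varpi)b\in\mathfrak{b}$.
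\end{proof}

\end{document}
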